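# A short proof of Frances's theorem on isometry groups of compact Lorentz manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frances proved that if the isometry group of a compact Lorentz manifold has a closed, compactly generated subgroup of exponential growth, then it is virtually a compact extension of $\mathrm{PSL}(2,\mathbb R)$ or of a Kleinian group. We give a short, self-contained proof. We minimise an energy on Zeghib's space of limit fields and show that the cross-ratios of minimisers are locally constant. This turns the derivative cocycle into a proper homomorphism to $\mathrm{PO}(1,d)$. No curvature, local homogeneity or geodesic completeness is involved.

## 1. Introduction

Throughout, $(M,g)$ is a smooth, closed, connected Lorentz manifold of dimension $n+1\ge 3$, and $G=\operatorname{Iso}(M,g)$. The growth function $V(r)$ of a compactly generated group is the Haar measure of the ball of radius $r$ in a word metric.

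**Theorem.** *Suppose that $G$ has a closed, compactly generated subgroup $G_1$ of exponential growth or, more generally, with $V(r)/r^{n+1}\to\infty$. Then exactly one of the following holds.*

1. *A finite index subgroup of $G$ is a Lie group extension of $\mathrm{PSL}(2,\mathbb R)$ by a compact Lie group.*
2. *A finite index subgroup of $G$ is a Lie group extension of a discrete subgroup of $\mathrm{PO}(1,d)$, with $2\le d\le n$, by a compact Lie group.*

### Previous work

After work of Zimmer [Zi] and Gromov [Gr], the possible Lie algebras of $G$ were classified by Adams–Stuck [AS] and Zeghib [Z1]. Zeghib [Z2] attached totally geodesic lightlike foliations to divergent sequences of isometries, and used them to compactify $G$.

The theorem, for exponential growth, is Theorem A of Frances [Fr]. The version with the weaker growth hypothesis also follows by combining it with a theorem of Tessera [Te].

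Frances's proof is the only one I know of. It runs as follows.

- Zeghib's foliations and Oseledets' theorem give an infinite limit set.
- Gromov's theory of rigid geometric structures and Rosenlicht's theorem give a compact locally homogeneous submanifold.
- Its universal cover is split as a warped product, and the Carrière–Klingler completeness theorem is extended to that setting.
- The flat and anti-de Sitter models are analysed separately.
- A further argument, using a Lipschitz Frobenius theorem and completeness again, handles the group $\mathbb Z\ltimes\mathbb R$.

### What is new

The contribution of this paper is the proof. Of the ingredients above it keeps only Zeghib's limit fields, and their construction is included (§2). It does not use the classification of [AS, Z1]. There are three steps.

- $G$ is unimodular (§3). Together with the growth hypothesis, this excludes invariant null line fields (§4).
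- Limit fields of least energy have locally constant cross-ratios (§5). This is the main new idea. It replaces the reduction to a locally homogeneous manifold, the splitting and the completeness theorem.
- Constant cross-ratios give a proper homomorphism to $\mathrm{PO}(1,d)$, whose image is easily identified (§6).

Only textbook facts are used without proof.

## 2. Limit fields

Write $g=\langle\cdot,\cdot\rangle$, with signature $(-,+,\dots,+)$. The symbol $\perp$ always refers to $g$. Let $\nabla$ be the Levi-Civita connection and $\mu$ the Lorentz volume, which is finite and $G$-invariant. The letters $C,c$ denote positive constants that may change from line to line.

Fix a smooth timelike line field $\tau$. Reversing the sign of $g$ on $\tau$ gives a Riemannian metric, with norm $|\cdot|$ and operator norm $\|\cdot\|$. We write $d$ for Riemannian distances on $M$ and on $\mathbb P(TM)$.

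The timelike lines of $T_xM$ form a hyperbolic $n$-space $\mathbb H_x$, whose boundary is the set of null lines. The group $G$ acts on line fields by $(f\xi)(fx)=D_xf(\xi(x))$, and
$$\log\|D_xf\|=d_{\mathbb H}\big(\tau(x),(f^{-1}\tau)(x)\big).$$

Recall that $G$ is a Lie group whose Lie algebra $\mathfrak g$ consists of the Killing fields, with $\operatorname{Ad}f=f_*$. Its finite index subgroups are open. It acts properly on the frame bundle [Ko], so:

**(P)** For every $R$, the set of $f\in G$ such that $\|D_xf\|\le R$ for *some* $x\in M$ is compact.

Let $\Lambda$ be the set of null line fields that are uniform limits of fields $f_k^{-1}\tau$ with $f_k\in G$. Such a sequence necessarily tends to infinity in $G$. The set $\Lambda$ is $G$-invariant and closed under uniform limits. The next lemma is due to Zeghib [Z2].

**Lemma 1.** *If $G$ is noncompact, then $\Lambda$ is nonempty. Its elements are uniformly Lipschitz, so $\Lambda$ is compact. If a local Lipschitz vector field $X$ spans $\xi\in\Lambda$, then wherever $X$ is differentiable,*
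$$\nabla_vX\in\xi\qquad\text{for all }v\in\xi^\perp. \tag{1}$$

*Proof.* Let $f\in G$ and put $\lambda_f=\min_x\|D_xf\|$. By (P), $\lambda_f\to\infty$ as $f\to\infty$. Assume $\lambda_f>1$. By the Cartan decomposition of $\mathrm O(1,n)$, the singular values of $D_xf$ are $\lambda^{-1},1,\dots,1,\lambda$, with $\lambda\ge\lambda_f$. The most contracted line $\ell(x)$ is null, and
$$|D_xf\,v|\le|v|\ \text{ for }v\perp\ell(x),\qquad \operatorname{dist}(v,\ell(x))\le|D_xf\,v|\ \text{ for all }v.$$
Moreover $d(\ell,f^{-1}\tau)\le C/\lambda_f$.

Choose $\varepsilon>0$ such that $(x,v)\mapsto(x,\exp_xv)$ is an embedding on $\{|v|\le2\varepsilon\}$. For $y=\exp_xv$ in this range, let $P_{xy}$ be parallel transport along $t\mapsto\exp_x(tv)$. These maps depend smoothly on $(x,y)$, and they and their inverses are uniformly bounded.

If $v\perp\ell(x)$, then $|D_xf\,v|\le2\varepsilon$ as well, so $D_yf\circ P_{xy}=P_{fx,fy}\circ D_xf$. Thus $D_yf$ has norm at most $C/\lambda_f$ on the line $P_{xy}\ell(x)$. Hence
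$$d\big(\ell(y),P_{xy}\ell(x)\big)\le C/\lambda_f\qquad\text{if }y=\exp_xv,\ v\perp\ell(x),\ |v|\le2\varepsilon. \tag{2}$$

We claim that for $x'$ close to $x$,
$$d(\ell(x),\ell(x'))\le C\,d(x,x')+C/\lambda_f. \tag{3}$$
Let $X'\in\ell(x')$ have norm $1$. On the disc $\{v\perp\ell(x):|v|\le\varepsilon\}$ consider the function
$$\psi(v)=\langle X',\exp_{x'}^{-1}\exp_xv\rangle=\langle P_{xx'}^{-1}X',v\rangle+O(d(x,x')).$$
If $\psi(v)=0$ for some $v$, then (2) applies to both $x$ and $x'$, with the same point $y=\exp_xv$. This gives (3). Otherwise $\psi$ has constant sign. Comparing $v$ and $-v$, we get $\langle P_{xx'}^{-1}X',v\rangle=O(d(x,x'))$ on the whole disc. So $P_{xx'}^{-1}X'$ lies within $O(d(x,x'))$ of $\ell(x)^{\perp\perp}=\ell(x)$, and (3) holds again.

Now let $f_k\to\infty$. By (3) and the Arzelà–Ascoli argument, a subsequence of $f_k^{-1}\tau$ converges uniformly, and every such limit $\xi$ is null and $C$-Lipschitz. By (2), $\xi$ is parallel along short geodesics with initial velocity in $\xi^\perp$. This gives (1). ∎

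## 3. Unimodularity

The quadratic family of null fields in the next proof goes back to the study of affine group actions in [AS, Z1], and also appears in [Fr]. Here a rescaling turns it directly into a family of Killing fields.

**Proposition 2.** *For every $f\in G$, the map $\operatorname{Ad}f$ has at most one eigenvalue of modulus $<1$, counted with multiplicity. Moreover $|\det\operatorname{Ad}f|=1$, so $G$ is unimodular.*

*Proof.* If $Y\in\mathfrak g$ and $f_*^kY\to0$ as $k\to+\infty$, then $\langle Y,Y\rangle\equiv0$.

A nonzero null Killing field $Y$ vanishes nowhere. Indeed, suppose $Y(x)=0$. The Hessian of $\langle Y,Y\rangle$ at $x$ is $2\langle\nabla_vY,\nabla_vY\rangle$, so the image of $\nabla Y(x)$ is isotropic and has dimension at most $1$. A skew map has even rank. So $\nabla Y(x)=0$, and $Y=0$.

Evaluation at a point therefore embeds the contracting subspace of $\operatorname{Ad}f$ in a null line. This proves the first assertion.

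The first assertion applies to $f^{-1}$ too. Replacing $f$ by $f^{\pm2}$, it remains to show the following: if $f_*Y=\lambda Y$ with $Y\ne0$ and $0<\lambda<1$, then $\operatorname{Ad}f$ has an eigenvalue of modulus $1/\lambda$.

Let $u_s$ be the flow of $Y$, so that $fu_sf^{-1}=u_{\lambda s}$. If this flow is relatively compact, its closure is a torus normalised by $f$. Then $\operatorname{Ad}f$ has determinant $\pm1$ on the Lie algebra of this torus, and we are done. Assume from now on that the flow is not relatively compact. Note that $f$ and $u_s$ act isometrically on the Euclidean vector bundle $Q=Y^\perp/\mathbb RY$.

*Step 1: a second null field.* Let $T$ span $\tau$, with $\langle T,Y\rangle=1$, and put $T_k=\lambda^kf_*^kT$. Then $\langle T_k,Y\rangle=1$ and $\langle T_k,T_k\rangle=O(\lambda^{2k})$. The class in $Q$ of
$$T_{k+1}-T_k=\lambda^kf_*^k(T_1-T)$$
has norm $O(\lambda^k)$. A vector $v$ with $\langle v,Y\rangle=1$ is determined continuously by its class modulo $Y$ and by $\langle v,v\rangle$. So $T_k$ converges uniformly to a null field $Z$, with
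$$\langle Z,Y\rangle=1,\qquad f_*Z=\lambda^{-1}Z.$$
By construction $Z$ spans an element of $\Lambda$. So does each $Z_s=(u_s)_*Z$. These fields are therefore Lipschitz and satisfy (1).

*Step 2: $Z_s$ is quadratic in $s$.* Let $b_s\in L^2(M,Q)$ be the class of $Z_s-Z$. Then
$$b_{s+t}=b_s+(u_s)_*b_t,\qquad f_*b_s=\lambda^{-1}b_{\lambda s}.$$
The curve $s\mapsto b_s$ is Lipschitz with values in a Hilbert space, so it is differentiable somewhere. By the first identity it is differentiable everywhere, with $b_s'=(u_s)_*b$, where $b=b_0'$. By the second identity, $f_*b=b$. Mautner's argument now gives
$$\|(u_s)_*b-b\|_{L^2}=\|(u_{\lambda^ks})_*b-b\|_{L^2}\xrightarrow[k\to\infty]{}0 .$$
Thus $b_s=sb$, and in particular $b=b_1$ is Lipschitz. Let $B$ be the lift of $b$ orthogonal to $Y$ and $Z$, and let $q=\langle B,B\rangle$. The function $q$ is $f$-invariant. Since $Z_s$ is null,
$$Z_s=Z+sB-\tfrac12s^2q\,Y.$$

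The function $q$ is positive. If $q(x)=0$, then $Z_s(x)=Z(x)$ for all $s$. So $D_xu_{-s}$ sends $(Z-Y)(x)$ to $(Z-Y)(u_{-s}x)$. As $Z-Y$ is a continuous timelike field, $\|D_xu_{-s}\|$ is then bounded. By (P) the flow would be relatively compact.

*Step 3: $Z/q$ is a Killing field.* Work at a point where $Z$ and $B$ are differentiable. Since
$$Z_s/q=Z/q+sB/q-\tfrac12s^2Y$$
and $Y$ is Killing, the function $s\mapsto\langle\nabla_v(Z_s/q),v\rangle$ is *affine*. By (1), it vanishes whenever $\langle v,Z_s\rangle=0$.

For $v=Y+Z$ this last equation reads $1-\frac12s^2q=0$. It therefore has two distinct real roots for every $v$ near $Y+Z$, and for such $v$ the affine function is zero. So the quadratic form $\langle\nabla_v(Z/q),v\rangle$ vanishes on an open set of vectors, hence identically.

Thus $Z/q$ is a Lipschitz solution of Killing's equation, and such a solution is smooth. Indeed, in coordinates its dual form $\alpha$ satisfies $S_{ij}:=\partial_i\alpha_j+\partial_j\alpha_i=2\Gamma_{ij}^k\alpha_k$. The identity of distributions
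$$2\partial_i\partial_j\alpha_k=\partial_iS_{jk}+\partial_jS_{ik}-\partial_kS_{ij}$$
then gains one derivative at a time. So $Z/q\in\mathfrak g$, and $f_*(Z/q)=\lambda^{-1}Z/q$. ∎

## 4. There is no invariant null line field

From now on we assume the hypothesis of the theorem. In particular $G$ is noncompact. Beyond that, the hypothesis is used only in the next proposition.

The proof combines Gromov's coarse embedding of $G$ in $\mathbb H^n$ [Gr], the mass transport principle (compare [BLPS]), and the averaging argument of Coulhon and Saloff-Coste [CS]. Their inequality plays a similar role in [Te].

**Proposition 3.** *No finite index subgroup $G'$ of $G$ preserves a nonempty open set $U\subset M$ together with a continuous null line field $\xi$ on $U$.*

*Proof.* Suppose that $G'$ does, and let $m$ be its Haar measure. By Proposition 2, $m$ is bi-invariant and invariant under inversion.

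*Step 1: $G'$ grows fast.* The group $G_1\cap G'$ has finite index in $G_1$, so it is compactly generated with the same growth type. Let $S_1$ be a compact symmetric generating set for it. Let $S\supset S_1$ be a compact neighbourhood of $1$ in $G'$.

Choose a maximal family of disjoint sets $Sa$ with $a\in S_1^r$. They lie in $S^{r+1}$, and the corresponding sets $(S^{-1}S\cap G_1)a$ cover $S_1^r$. So the Haar measure of $S_1^r$ in $G_1$ is at most $C\,m(S^{r+1})$. Hence
$$m(S^r)/r^{n+1}\to\infty. \tag{4}$$

*Step 2: counting in boxes.* For $x\in U$, identify $\mathbb H_x$ with the half-space $\{(z,t):z\in\mathbb R^{n-1},\,t>0\}$, so that $\xi(x)=\infty$ and $\tau(x)=(0,1)$. The functions $|z|$ and $t$ do not depend on the identification. For $f\in G'$ put $p_x(f)=(f^{-1}\tau)(x)$. Then
$$d_{\mathbb H}(p_x(hf),p_x(f))=\log\|D_{fx}h\|.$$
Together with (P), this gives:

- (a) $d_{\mathbb H}(p_x(sf),p_x(f))\le C$ for all $s\in S$;
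- (b) the preimage under $p_x$ of any unit ball has Haar measure at most $C$.

Put $w(z,t)=\max(|z|,\,t,\,-\log t)$. For $L\ge1$ let
$$F_L=\{w\le L\}=\{|z|\le L,\ e^{-L}\le t\le L\},\qquad N_x(L)=m(p_x^{-1}F_L).$$
The isometry $D_xf:\mathbb H_x\to\mathbb H_{fx}$ fixes $\infty$, so it is a Euclidean similarity. It sends $p_x(f)=(z,t)$ to $(0,1)$, and it sends $(0,1)$ to $p_{fx}(f^{-1})=(z',t')$. Hence $t'=1/t$ and $|z'|=|z|/t$. So $p_x(f)\in F_L$ if and only if $p_{fx}(f^{-1})$ lies in
$$F_L'=\{|z|\le Lt,\ 1/L\le t\le e^L\}.$$
The set $F_L'$ meets $O(L)$ slabs $\{e^j\le t\le e^{j+1}\}$, and in each slab it is covered by $O(L^{n-1})$ unit balls. The involution $(f,x)\mapsto(f^{-1},fx)$ preserves $m\times\mu$. So (b) gives
$$\int_UN_x(L)\,d\mu(x)=\int_Um(p_x^{-1}F_L')\,d\mu(x)\le CL^n.$$
Therefore $\sum_k2^{-k(n+1)}N_x(2^k)<\infty$ for almost every $x$. Fix such a point and drop it from the notation. Then $N(L)\le CL^{n+1}$, and $N(L)\to m(G')=\infty$. It follows that there are arbitrarily large $L$ with
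$$N(2L)\le2^{n+2}N(L).$$

*Step 3: an almost invariant function.* Take such an $L$. Put $A=p^{-1}F_{2L}$, and define $R$ by $m(A)=R^{n+1}$. Then $R\le CL$, and $R$ is large when $L$ is large.

Let $\chi$ equal $1$ on $[0,1]$, vanish on $[2,\infty)$, and be affine in between. Put $\phi(f)=\chi(w(p(f))/L)$. Then
$$0\le\phi\le1_A,\qquad\int\phi\,dm\ge N(L)\ge cR^{n+1}.$$
Write $t(f)$ for the height of $p(f)$. For $s\in S$, property (a) gives $|w(p(sf))-w(p(f))|\le C(1+t(f))$. Since $\phi$ and $\phi(s\,\cdot)$ have the same integral,
$$\|\phi(s\,\cdot)-\phi\|_1=2\int_A\big(\phi(f)-\phi(sf)\big)_+\,dm(f)\le C\int_A\frac{1+t}{L}\,dm.$$

Where $t\le L/R$, the last integrand is at most $C/R$. The rest of $A$ is the preimage of $F_{2L}\cap\{t>L/R\}$. Summing over slabs, we cover this set by $O(R^{n-1})$ unit balls, and on it the integrand is at most $3$. Using (b), we get
$$\|\phi(s\,\cdot)-\phi\|_1\le CR^n.$$

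Let $r=\lfloor c'R\rfloor$, with $c'>0$ a small constant. For $h\in S^r$, the triangle inequality gives $\|\phi(h\,\cdot)-\phi\|_1\le CrR^n\le\int\phi\,dm$. Hence
$$m(A\cap h^{-1}A)\ge\int\min\big(\phi,\phi(h\,\cdot)\big)\,dm\ge\tfrac12\int\phi\,dm\ge c\,m(A).$$
But $\int_{G'}m(A\cap h^{-1}A)\,dm(h)=m(A)^2$. So $m(S^r)\le C\,m(A)\le Cr^{n+1}$ for arbitrarily large $r$. This contradicts (4). ∎

## 5. Limit fields of least energy

Let $\xi\in\Lambda$ be spanned locally by a Lipschitz field $X$. By Rademacher's theorem, $\nabla X$ exists almost everywhere. It takes values in $\xi^\perp$, because $X$ is null. So by (1) there is a unique bounded measurable section $W_\xi$ of $\xi^\perp/\xi$ such that
$$\nabla_vX\equiv\langle v,X\rangle\,W_\xi\pmod\xi. \tag{5}$$
It does not depend on the choice of $X$.

Let $\sigma$ be a timelike line, or a null line different from $\xi$. We write $W_\xi^\sigma$ for the unique representative of $W_\xi$ orthogonal to $\sigma$. It depends continuously on $\sigma$, and $f_*W_\xi^\sigma=W_{f\xi}^{f\sigma}$ for $f\in G$. Define the *energy*
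$$\mathcal E(\xi)=\int_M\langle W_\xi,W_\xi\rangle\,d\mu=\int_M|W_\xi^\tau|^2\,d\mu.$$
The first expression shows that $\mathcal E$ is $G$-invariant.

Locally, let $T$ be a smooth field spanning $\tau$, and normalise $X$ by $\langle X,T\rangle=1$. Then $W_\xi^\tau$ is the orthogonal projection of $\nabla_TX$ to $(\xi+\tau)^\perp$. Suppose $\xi_k\to\xi$ in $\Lambda$. The projections then converge uniformly. The fields $X_k$ converge uniformly with bounded Lipschitz constants, so their derivatives converge weakly. Hence $W_{\xi_k}^\tau\to W_\xi^\tau$ weakly in $L^2(M,TM)$.

It follows that $\mathcal E$ is lower semicontinuous on the compact set $\Lambda$. So the set of minimisers
$$\Lambda_0=\{\xi\in\Lambda:\mathcal E(\xi)=\min\nolimits_\Lambda\mathcal E\}$$
is nonempty, compact and $G$-invariant. In a Hilbert space, weak convergence together with convergence of norms implies strong convergence. Therefore
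$$\xi_k\to\xi\text{ in }\Lambda_0\quad\Longrightarrow\quad W_{\xi_k}^\tau\to W_\xi^\tau\text{ strongly in }L^2. \tag{6}$$
This is the reason for passing to $\Lambda_0$.

**Lemma 4.** *Let $\xi,\eta,\omega\in\Lambda_0$. Then $W_\xi^\omega-W_\eta^\omega\in\omega$ almost everywhere on the open set where $\xi\ne\omega$ and $\eta\ne\omega$.*

*Proof.* Let $K$ be a compact subset of this open set. Choose $f_k\in G$ with $\sigma_k:=f_k^{-1}\tau\to\omega$. After passing to a subsequence, $f_k\xi\to\xi'$ and $f_k\eta\to\eta'$ in $\Lambda_0$.

The visual angle between $\xi(x)$ and $\eta(x)$, seen from $\sigma_k(x)\in\mathbb H_x$, tends to $0$ uniformly on $K$. It equals the angle between $f_k\xi$ and $f_k\eta$ seen from $\tau$, at the point $f_kx$. So there are $\varepsilon_k\to0$ with
$$f_kK\subset\{y:d(\xi'(y),\eta'(y))\le\varepsilon_k\}. \tag{7}$$

Put $\Delta_k=W_\xi^{\sigma_k}-W_\eta^{\sigma_k}$ and $\Delta=W_\xi^\omega-W_\eta^\omega$. Then $\Delta_k\to\Delta$ almost everywhere on $K$, and
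$$\langle\Delta_k,\Delta_k\rangle=|W_{f_k\xi}^\tau-W_{f_k\eta}^\tau|^2\circ f_k.$$
Apply Fatou's lemma and the invariance of $\mu$, and then (6) and (7):
$$\int_K\langle\Delta,\Delta\rangle\,d\mu\le\liminf_k\int_{f_kK}|W_{f_k\xi}^\tau-W_{f_k\eta}^\tau|^2\,d\mu\le\int_{\{\xi'=\eta'\}}|W_{\xi'}^\tau-W_{\eta'}^\tau|^2\,d\mu.$$
The last integral is zero, because two Lipschitz maps have the same derivative almost everywhere on the set where they agree. Finally, $\Delta\in\omega^\perp$, and $g$ is positive semidefinite on $\omega^\perp$ with kernel $\omega$. So $\Delta\in\omega$ almost everywhere on $K$. ∎

The *cross-ratio* of four distinct null lines $\xi_i=\mathbb RX_i$ is
$$[\xi_1,\xi_2,\xi_3,\xi_4]=\frac{g_{12}\,g_{34}}{g_{13}\,g_{24}},\qquad g_{ij}=\langle X_i,X_j\rangle.$$
It does not depend on the choice of the vectors $X_i$.

**Proposition 5.** *The cross-ratio of $\xi_1,\dots,\xi_4\in\Lambda_0$ is locally constant on the open set where these four fields are pairwise distinct.*

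*Proof.* The cross-ratio is locally Lipschitz, so it suffices to show that its differential vanishes almost everywhere. Choose representatives $W_i$ of $W_{\xi_i}$. By (5), there are $1$-forms $\alpha_i$ with $\nabla_vX_i=\alpha_i(v)X_i+\langle v,X_i\rangle W_i$. Hence
$$v(g_{ij})=\big(\alpha_i(v)+\alpha_j(v)\big)g_{ij}+e_{ij}(v),$$
where
$$e_{ij}(v)=\langle v,X_i\rangle\langle W_i,X_j\rangle+\langle v,X_j\rangle\langle W_j,X_i\rangle.$$
The $\alpha_i$ cancel in the logarithmic derivative of the cross-ratio. So its derivative along $v$ vanishes if all the $e_{ij}(v)$ vanish, for some choice of the $X_i$ and $W_i$. This is clearly the case when $v$ is orthogonal to $X_1,\dots,X_4$.

Now let $v=X_k$. For $i\ne k$, scale $X_i$ so that $g_{ik}=1$, and take $W_i=W_{\xi_i}^{\xi_k}$. Then $e_{ik}(v)=\langle W_i,X_k\rangle=0$. For $i,j\ne k$,
$$e_{ij}(v)=\langle W_i,X_j\rangle+\langle W_j,X_i\rangle=-\langle W_i-W_j,\;X_i-X_j\rangle=0,$$
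because $W_i-W_j\in\xi_k$ by Lemma 4, while $X_i-X_j\perp\xi_k$.

The span of the $X_k$ is Lorentzian. Together with its orthogonal complement it therefore spans the tangent space, and the differential vanishes. ∎

## 6. Proof of the theorem

For $x\in M$, let $\Lambda_0(x)=\{\xi(x):\xi\in\Lambda_0\}$, and let $E_x\subset T_xM$ be the span of these lines. Let $\Omega$ be the open invariant set where $\Lambda_0(x)$ has at least three elements.

As in [Fr], we use the following consequence of finite volume. If the $G$-translates of a nonempty open set are pairwise equal or disjoint, then its stabiliser has finite index.

### Step 1: $\Omega$ is nonempty

Otherwise the maximal cardinality $k$ of $\Lambda_0(x)$ is $1$ or $2$. Let $U$ be a connected component of the open invariant set where this maximum is attained. Its stabiliser has finite index.

The sets $\Lambda_0(x)$ form a $k$-sheeted covering of $U$, and each $\xi\in\Lambda_0$ is a continuous section of it. So the fields of $\Lambda_0$ have only $k$ distinct restrictions to $U$. A finite index subgroup preserves each of them, contrary to Proposition 3.

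### Step 2: constant inner products

*Claim. Each point of $\Omega$ has a neighbourhood $O$ on which the fields $\xi\in\Lambda_0$ are spanned by continuous vector fields $X_\xi$, with all products $\langle X_\xi,X_\eta\rangle$ constant.*

Take for $O$ a ball on which three fields $\xi_1,\xi_2,\xi_3\in\Lambda_0$ are pairwise distinct. Span them by continuous fields $X_i$ with $\langle X_i,X_j\rangle=-1$ for $i\ne j$. The sum $X_1+X_2+X_3$ is timelike, so we can normalise every $X_\xi$ by
$$\langle X_\xi,X_1+X_2+X_3\rangle=-2.$$
This gives $X_{\xi_i}=X_i$. We use twice the fact that a continuous function on $O$ with countably many values is constant.

First let $a_i=\langle X_\xi,X_i\rangle$. On the open set where $\xi$ differs from $\xi_1,\xi_2,\xi_3$, the ratios $a_i/a_j$ are cross-ratios, and $a_1+a_2+a_3=-2$. So the $a_i$ are locally constant there, by Proposition 5. Off this set, $a_i\in\{0,-1\}$. Hence the $a_i$ are constant on $O$. In particular, either $X_\xi$ equals some $X_i$ throughout $O$, or $\xi$ differs from all three $\xi_i$ throughout $O$.

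It remains to treat two fields $\xi,\eta$ of the second kind. Wherever $\langle X_\xi,X_\eta\rangle$ is nonzero, it is a constant multiple of $[\xi,\eta,\xi_1,\xi_2]$, and so is locally constant. Hence it too is constant on $O$. This proves the claim.

### Step 3: a proper homomorphism

Call $x,y\in\Omega$ *equivalent* if some linear isometry $E_x\to E_y$ sends $\xi(x)$ to $\xi(y)$ for every $\xi\in\Lambda_0$. This equivalence relation is $G$-invariant.

Such an isometry is unique up to sign. Indeed, suppose that an isometry of $E_x$ preserves every line of $\Lambda_0(x)$. Its eigenvalues on any two distinct lines have product $1$. There are at least three lines, so the eigenvalues are all $1$ or all $-1$.

The equivalence classes are open. Indeed, for $x,y\in O$, the families $(X_\xi(x))$ and $(X_\xi(y))$ have the same inner products and span nondegenerate spaces. So $X_\xi(x)\mapsto X_\xi(y)$ extends to a linear isometry, which depends continuously on $y$.

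Fix $o\in\Omega$. Let $U$ be its class, and let $G'$ be the stabiliser of $U$, which has finite index in $G$. Put $E=E_o$. For $y\in U$, let $I_y:E\to E_y$ be the isometry above. Up to sign, it is well defined and continuous in $y$. For $f\in G'$ set
$$\rho(f)=I_{fy}^{-1}\circ D_yf\circ I_y\ \in\ \mathrm O(E)/\{\pm1\}=\mathrm{PO}(E). \tag{8}$$
This map sends $\xi(o)$ to $(f\xi)(o)$ for every $\xi\in\Lambda_0$, so it does not depend on $y\in U$. Therefore $\rho$ is a continuous homomorphism.

*The homomorphism $\rho$ is proper.* Fix a timelike line $e\subset E$ and a compact set $K\subset U$ with $\mu(K)>\mu(U)/2$. For $y\in K$, the point $I_ye\in\mathbb H_y$ is at bounded distance from $\tau(y)$. Every $f\in G'$ preserves volume, so it sends some $y\in K$ into $K$. For this $y$, formula (8) gives
$$\log\|D_yf\|\le d_{\mathbb H}(e,\rho(f)e)+C.$$
Properness now follows from (P).

*The group $\rho(G')$ has no finite orbit on the null lines of $E$.* Otherwise a finite index subgroup of $G'$ would fix a null line $\ell\subset E$. By (8) it would preserve the field $y\mapsto I_y\ell$ on $U$, contrary to Proposition 3.

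### Step 4: the image

In the hyperbolic space of $E$, choose a nonempty $\rho(G')$-invariant totally geodesic subspace $\mathbb H^d$ of least dimension. Clearly $d\le n$. We have $d\ne0$ because $\rho(G')$ is closed and noncompact. We have $d\ne1$ because there is no finite orbit at infinity.

Restricting to $\mathbb H^d$ gives a proper homomorphism $G'\to\operatorname{Isom}(\mathbb H^d)=\mathrm{PO}(1,d)$. Its kernel is compact and its image $H$ is closed. So $G'$ is a Lie group extension of $H$ by a compact Lie group. We identify $H$ by a classical argument (compare [CG]).

*A normal subgroup of $H$ that fixes a point of $\mathbb H^d\cup\partial\mathbb H^d$ is trivial.* If it fixes an interior point, its fixed set is an $H$-invariant totally geodesic subspace, hence all of $\mathbb H^d$. Otherwise it fixes just one or two boundary points, since three would determine a fixed interior point. These would form a finite $H$-invariant set, which is impossible.

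Compact groups and connected solvable groups of isometries always fix a point of $\mathbb H^d\cup\partial\mathbb H^d$ (see [Ra, §5.5]). So the Lie algebra $\mathfrak h$ of $H$ is semisimple without compact factors. If $\mathfrak h=0$, then $H$ is discrete and we are in case 2.

Suppose $\mathfrak h\ne0$, and let $\mathfrak h=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$ be an Iwasawa decomposition. Choose $a\in\exp\mathfrak a$ such that $\operatorname{Ad}a$ contracts $\mathfrak n$. The element $a$ is the image of some $f\in G'$, and $\mathfrak h$ is a quotient of $\mathfrak g$. So Proposition 2 gives $\dim\mathfrak n=1$, and hence $\mathfrak h\cong\mathfrak{sl}(2,\mathbb R)$.

The isometry $a$ is loxodromic, since $\operatorname{Ad}a$ has an eigenvalue of modulus $<1$. The kernel of
$$\operatorname{Ad}:H\to\operatorname{Aut}(\mathfrak h)\cong\mathrm{PGL}(2,\mathbb R)$$
commutes with $a$, so it fixes the attracting point of $a$. Being normal, it is trivial. Thus the identity component of $H$ is isomorphic to $\mathrm{PSL}(2,\mathbb R)$ and has index at most $2$ in $H$. Its preimage in $G'$ gives case 1.

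Finally, the identity component of $G$ is noncompact in case 1 and compact in case 2. So the two cases exclude each other. ∎
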